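\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{conj*}{Omnibus Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{rem}[theo]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spher}{\operatorname{Spher}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\title{The Omnibus Conjecture---a short disproof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Amann's theorem that the Omnibus Conjecture of Rational Homotopy Theory fails, even for highly connected coformal spaces with only two independent cohomology classes of positive even degree. The examples are given by one explicit formula, and they are verified by ordering words alphabetically.
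\end{abstract}

\maketitle

\section*{Introduction}

Rational Homotopy Theory translates questions about simply-connected spaces into questions about differential graded algebras. Some of the most persistent ones ask when one finiteness condition forces another. The following is due to Halperin and appears as Problem 5 in \cite[Chapter 39]{FHT01}. We write $\Spher_*(X)\subseteq H_*(X;\qq)$ for the \emph{spherical homology} of $X$, the image of the rational Hurewicz map. A space has \emph{finite type} if all its rational Betti numbers are finite.

\begin{conj*}
A simply-connected space $X$ of finite type for which $H^\even(X;\qq)$ and $\Spher_*(X)$ have finite dimension satisfies $\dim H^*(X;\qq)<\infty$.
\end{conj*}

The statement holds for formal spaces and, by a theorem of Baues \cite{Bau77}, for spaces whose reduced rational cohomology lies in odd degrees. Amann \cite{Ama20} showed that it is false in general. The purpose of this article is to give a short proof of his main theorem, with ``infinitely many'' improved to ``uncountably many''. As in \cite{Ama20}, degree zero is not counted in the even-degree (co)homology.

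\begin{main}\label{theoA}
For all $n\geq 2$ and $k\geq 1$ there are uncountably many pairwise rationally inequivalent $k$-connected coformal spaces $X$ of finite type such that
\[
\Spher_*(X)=\tilde H_\even(X;\qq)\cong\qq^n
\qquad\text{and}\qquad
\dim H^*(X;\qq)=\infty .
\]
In particular, $\Spher_*(X)$ is dual to $\tilde H^\even(X;\qq)$.
\end{main}

We keep Amann's framework. One starts from a free Lie algebra on generators $a,b,\ldots$ of odd degree and adjoins infinitely many generators $x_j$ of even degree, whose differentials lie in that Lie algebra. In \cite{Ama20} the differentials are found inductively by a dimension count, which rests on a Hall basis built by an elimination algorithm. Here they are simply
\[
\delta x_j=\big[\ad^j(b)([a,a]),\,[a,b]\big],\qquad j \text{ odd}.
\]
The idea is that the alphabetically first word in this bracket is $aab^jab$, and that two words of this shape can never overlap. This confines the homology of the Lie model to the part without any $x_j$, which gives the spherical homology and coformality at the same time. All $n\geq 2$ are treated together.

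The principle behind this is due to Anick \cite{Ani82}: relations whose leading words do not overlap are \emph{strongly free}, or \emph{inert} in the terminology of Halperin and Lemaire \cite{HL87}. Our Proposition~\ref{prop} is a differential form of a special case of his criterion. We prove it directly, by the filtration by leading words that is familiar from the Diamond Lemma (see \cite{Ber78,DT20}). Infinite non-overlapping families have also been used for pro-$p$ groups by Hamza and Maire \cite{HM20}. What is contributed here is the choice of the brackets above and the observation that this principle yields all of Theorem~\ref{theoA}.

The change of differentials also matters for the statement. The spaces of \cite[Construction 2.5]{Ama20} do refute the conjecture, but, contrary to what is asserted there, they are not coformal (see Remark~\ref{remAm}). Our proof uses no result of \cite{Ama20}.

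\bigskip

\noindent\textbf{Structure of the article.} Section~\ref{sec1} states the two textbook facts we use. Section~\ref{sec2} contains the construction and the complete proof of Theorem~\ref{theoA}. Section~\ref{sec3}, which is not needed for the proof, discusses the bound $n\geq2$ and the earlier examples.

\section{Preliminaries}\label{sec1}

We work over $\qq$. Let $V$ be a positively graded vector space of finite type. The free graded Lie algebra $\LL_V$ is the Lie subalgebra generated by $V$ in the tensor algebra $TV$, with the bracket $[u,v]=uv-(-1)^{\deg u\deg v}vu$. We write $\ad(u)(v)=[u,v]$. A differential $\delta$ on $\LL_V$ has degree $-1$, and it is \emph{minimal} if $\delta V\subseteq[\LL_V,\LL_V]$.

\subsection{Lie models}\label{subsec1}
Every minimal $(\LL_V,\delta)$ is the Lie model of a simply-connected rational CW complex $X$. For $i\geq1$ there are isomorphisms
\[
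\pi_{i+1}(X)\cong H_i(\LL_V,\delta)
\qquad\text{and}\qquad
H_{i+1}(X;\qq)\cong V_i ,
\]
under which the Hurewicz map is induced by the projection $\LL_V\to\LL_V/[\LL_V,\LL_V]=V$. See \cite[Chapter 24, in particular Proposition 24.4]{FHT01}. The space $X$ is \emph{coformal} if its Lie model is quasi-isomorphic to a Lie algebra with zero differential.

\subsection{Passing to the tensor algebra}\label{subsec2}
The differential $\delta$ extends to a derivation of $TV$, the universal enveloping algebra of $\LL_V$. By the Poincar\'e--Birkhoff--Witt theorem, symmetrisation is an isomorphism of chain complexes $\Lambda(\LL_V)\to TV$, where $\Lambda$ denotes the graded symmetric algebra (see \cite[Chapter 21]{FHT01}). Thus $\LL_V$ is a direct summand of the complex $TV$, and \emph{an element of $\LL_V$ which is a boundary in $TV$ is a boundary in $\LL_V$}.

\section{Proof of Theorem \ref{theoA}}\label{sec2}

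Fix $n\geq2$ and an odd number $d\geq k$. Let $A$ be the vector space with the ordered basis $a<b<c_3<\dots<c_n$, all of degree $d$. By a \emph{word} we mean a word in these $n$ letters. We write $w<w'$ if $w$ and $w'$ have the same length and $w$ comes first alphabetically. This order is preserved by multiplying with a word on either side. For $j\geq1$ put
\[
w_j=aab^jab
\qquad\text{and}\qquad
y_j=\big[\ad^j(b)([a,a]),\,[a,b]\big]\in\LL_A .
\]

\begin{lemma}\label{lemma}
\leavevmode
\begin{enumerate}
\item[(i)] The element $y_j$ is the sum of $\lambda_jw_j$, where $\lambda_j=\pm2$, and a linear combination of words $w>w_j$.
\item[(ii)] An occurrence of $w_i$ and an occurrence of $w_j$ in the same word are either identical or disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $d$ is odd, $[a,a]=2aa$ and $[a,b]=ab+ba$. By induction on $j$, the element $\ad^j(b)([a,a])$ is $\pm2\,aab^j$ plus a combination of words starting with $b$. So the only words of $y_j$ starting with $aa$ come from $\pm2\,aab^j(ab+ba)$, and the first of these is $w_j$.

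(ii) Suppose that the occurrence of $w_i$ starts at a letter of the occurrence of $w_j$. This letter is an $a$ followed by an $a$. In $w_j$, every $a$ except the initial one is followed by a $b$. So both occurrences start at the same place, and counting the $b$'s after the initial $aa$ gives $i=j$.
\end{proof}

\begin{constr}\label{constr}
Let $J$ be any infinite set of odd positive integers. Set
\[
V=A\oplus\langle x_j\rangle_{j\in J},\qquad
\deg x_j=(j+4)d+1,\qquad
\delta A=0,\qquad \delta x_j=y_j .
\]
Then $V$ has finite type and $\delta$ is a minimal differential on $\LL_V$. Let $X$ be the space with Lie model $(\LL_V,\delta)$.
\end{constr}

Both $TV$ and $\LL_V$ carry a second grading, the \emph{$x$-length}, which counts the factors $x_j$. The differential lowers it by one.

\begin{prop}\label{prop}
Every cycle of positive $x$-length in $(\LL_V,\delta)$ is a boundary.
\end{prop}

\begin{proof}
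By Section~\ref{subsec2} it suffices to prove this in $TV$. The \emph{expansion} of a monomial of $TV$ is the word obtained by replacing each $x_j$ by $w_j$. Let $C_w$ be the span of the monomials with expansion $w$, so that $TV=\bigoplus_wC_w$. Define a second differential on the algebra $TV$ by $\partial A=0$ and $\partial x_j=\lambda_jw_j$. It preserves each $C_w$, and Lemma~\ref{lemma}(i) gives
\begin{equation}\label{eqn}
(\delta-\partial)(C_w)\subseteq\bigoplus_{w'>w}C_{w'} .
\end{equation}

We claim that $(C_w,\partial)$ is acyclic whenever $w=u\,w_j\,v$ with $j\in J$. By Lemma~\ref{lemma}(ii), every occurrence of a $w_i$ in $w$ lies in $u$, lies in $v$, or is the displayed one. Hence multiplication is an isomorphism of complexes
\[
C_u\otimes\langle x_j,w_j\rangle\otimes C_v\xrightarrow{\ \cong\ }C_w .
\]
The middle factor is acyclic because $\partial x_j=\pm2w_j$. This proves the claim.

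Now let $z\neq0$ be a homogeneous $\delta$-cycle of $x$-length $p\geq1$. The expansions of its monomials all have the same length $\ell$, since $\deg z=\ell d+p$. Let $w$ be the first word for which the component $z_w\in C_w$ of $z$ is non-zero. By \eqref{eqn}, the component of $\delta z$ in $C_w$ is $\partial z_w$, so $\partial z_w=0$. As $p\geq1$, the word $w$ contains some $w_j$ with $j\in J$. By the claim, $z_w=\partial t$ for a $t\in C_w$ of $x$-length $p+1$. By \eqref{eqn} again, the cycle $z-\delta t$ involves only expansions $w'>w$. There are finitely many words of length $\ell$, so repeating this step reduces $z$ to zero modulo boundaries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
We use Section~\ref{subsec1} to verify three properties of the space $X$ from Construction~\ref{constr}.
\begin{enumerate}
\item It is $k$-connected and of finite type, $\dim\tilde H_\even(X;\qq)=n$, and $\dim H_\odd(X;\qq)=\infty$. Different sets $J$ give different rational homotopy types.
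\item Its spherical homology is $\tilde H_\even(X;\qq)$.
\item It is coformal.
\end{enumerate}
This suffices, as there are uncountably many sets $J$.

\smallskip
\noindent\textbf{ad (1).} The Lie algebra $\LL_V$ vanishes below degree $d$, so $X$ is $d$-connected. The reduced homology of $X$ consists of $A\cong\qq^n$, placed in the even degree $d+1$, and one copy of $\qq$ in the odd degree $(j+4)d+2$ for each $j\in J$. In particular, the Betti numbers determine $J$.

\smallskip
\noindent\textbf{ad (2).} By Proposition~\ref{prop}, every homology class of $\LL_V$ is represented in $\LL_A$, the part of $x$-length zero. So its image in $V$ lies in $A$. Conversely, all elements of $A$ are cycles. Hence $\Spher_*(X)$ corresponds to $A$, that is, to $\tilde H_\even(X;\qq)$.

\smallskip
\noindent\textbf{ad (3).} The boundaries of $x$-length zero form the ideal $I\subseteq\LL_A$ generated by the $y_j$ with $j\in J$. Sending every $x_j$ to zero defines a morphism of differential graded Lie algebras
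\[
(\LL_V,\delta)\longrightarrow(\LL_A/I,0).
\]
It identifies the homology of $x$-length zero with $\LL_A/I$. By Proposition~\ref{prop} there is no other homology, so it is a quasi-isomorphism.
\end{proof}

\section{Sharpness and the earlier examples}\label{sec3}

\begin{rem}
Theorem~\ref{theoA} fails for $n=1$. Indeed, suppose that $\Spher_*(X)=\tilde H_\even(X;\qq)$ is one-dimensional. Then the minimal Lie model of $X$ has a single generator $a$ of odd degree. If it had generators of even degree, we could pick one, $x$, of least degree. Then $\delta x$ would be a decomposable element of odd degree in $\LL_{\langle a\rangle}=\langle a,[a,a]\rangle$, hence zero, and $x$ would give a spherical class of odd degree. So $X$ is rationally a sphere.
\end{rem}

\begin{rem}\label{remAm}
In \cite[Construction 2.5]{Ama20} the space $V$ is spanned by $a$, $b$ and one $x_j$ for every odd $j\geq 1$, and $\delta x_j\in\LL_{\langle a,b\rangle}$ has word length $j$ in $a$ and $2$ in $b$. For such a differential the conclusion of Proposition~\ref{prop} cannot hold.

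To see this, give $a$, $b$, $x_j$ the weights $(1,0)$, $(0,1)$, $(j,2)$, which $\delta$ preserves. The part of $TV$ of weight $(7,4)$ is a complex $T_2\to T_1\to T_0$, graded by $x$-length. Counting monomials gives
\begin{align*}
\dim T_0&=\tbinom{11}{4}=330,\\
\dim T_1&=3\Big(\tbinom93+\tbinom73+\tbinom53+\tbinom33\Big)=390,\\
\dim T_2&=\tbinom72+2\tbinom52+3\tbinom32=50 .
\end{align*}
Since $390>330+50$, there is homology in $x$-length one. By Section~\ref{subsec2} we have $H(TV)\cong\Lambda H(\LL_V)$, compatibly with $x$-length. So $L=H(\LL_V,\delta)$ is not concentrated in $x$-length zero, and hence is not generated by the classes of $a$ and $b$. Thus $\dim L/[L,L]\geq3$.

The spherical homology of a coformal space is isomorphic to $L/[L,L]$ up to a degree shift, as one reads off from its quadratic Sullivan model. Amann shows that the spherical homology of his spaces has dimension two. They are therefore not coformal.

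This remark refers to the version of \cite{Ama20} dated November 2020. It does not affect the disproof of the conjecture given there, and we make no claim about the subsequences of the $x_j$ allowed in \cite[Remark 2.6]{Ama20}.
\end{rem}

\end{document}
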